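# A short proof of almost global existence outside a nontrapping obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keel, Smith and Sogge proved that solutions of $\Box u=Q(u')$ outside a nontrapping obstacle in $\mathbb R^3$, with data of size $\varepsilon$, exist for time $e^{c/\varepsilon}$. We give a short proof that uses no comparison with solutions of the free wave equation. Near the obstacle, the required estimate follows from classical local energy decay and the product formulas for sine and cosine. Away from the obstacle it follows from one multiplier identity.

## 1. Introduction

Let $\mathcal K\subset\mathbb R^3$ be a smooth compact nontrapping obstacle, possibly empty, and let $M$ be the closure of its complement. Let $Q$ be a constant-coefficient quadratic form in $u'=(\partial_tu,\nabla u)$. Both $u$ and $Q$ may be vector valued. With $\Box=\partial_t^2-\Delta$, consider

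$$
\Box u=Q(u'),\qquad u|_{\partial\mathcal K}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g). \tag{1}
$$

The equation formally expresses each $\partial_t^ku(0)$ in terms of $f$ and $g$. The data are *compatible* if all these functions vanish on $\partial\mathcal K$. Write $\Omega$ for the rotation fields $x_i\partial_j-x_j\partial_i$, and $\|\cdot\|$ for the norm of $L^2(M)$.

**Theorem.** *There are $c,\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, and $f,g\in C^\infty(M)$ are compatible and satisfy*

$$
\sum_{|a|+|b|\le3}\|\partial_x^a\Omega^bf\|+\sum_{|a|+|b|\le2}\|\partial_x^a\Omega^bg\|\le\varepsilon, \tag{2}
$$

*then (1) has a unique solution $u\in C^\infty([0,e^{c/\varepsilon}]\times M)$.*

This contains Theorems 1.1 and 1.2 of Keel, Smith and Sogge [6], which assume (2) with $10$ and $9$ in place of $3$ and $2$.

### Earlier proofs

Without an obstacle, almost global existence is due to John and Klainerman [4]. For star-shaped obstacles, Metcalfe and Sogge [10] gave a proof by multipliers that also covers quasilinear equations. It depends on the sign of a boundary term, which is not available for general nontrapping obstacles. For those I know of two proofs.

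* The original proof [6] obtains a weighted estimate in free space by a Huygens decomposition, scaling and dyadic summation. It transfers the estimate to a neighbourhood of the obstacle by splitting the source, solving a free problem, cutting off and correcting. Another splitting and a second Huygens decomposition handle the far region. The nonlinear problem is solved first in free space. The obstacle problem is then reduced to zero data and solved by iteration.
* Wang [16] lowered the number of derivatives to that in (2). He also allows variable metrics and non-smooth data, and does not need $\|f\|$ to be small. His proof starts from a free-space local energy estimate in dyadic spaces and their duals, and transfers it by splitting the solution into three pieces. Shao [13] uses these estimates for more general nonlinearities.

Both proofs rest on comparison with free waves, in the manner of Smith and Sogge [14]. The comparison is there because classical local energy decay applies only to data supported near the obstacle, whereas $Q(u')$ has no such support.

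### What is new

The contribution is the proof, which removes this comparison.

1. Lemma 1 passes directly from decay for localized data to an integrated estimate for arbitrary data and sources, using the three identities (4). The underlying $TT^*$ principle is classical (Kato [5]), and Burq [2] used it to derive such estimates from cutoff resolvent bounds. Here it is applied in the time variable. The third identity in (4) controls the undifferentiated solution, so no resolvent or low-frequency analysis is needed.
2. Lemma 2 uses a single multiplier with a logarithmic weight. It gives the factor $\log T$ without dyadic summation, and it accepts cutoff errors without a further decomposition. The multiplier method goes back to Morawetz [11], and was applied to estimates of this type in [1, 3, 10, 15]. I do not claim the inequality itself as new.

No auxiliary wave equation is solved, and the lifespan bound reduces to the scalar inequality $A\le C\varepsilon+C\log(2+T)A^2$.

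From [6] we keep the idea of pairing a weighted space-time estimate with $|x|^{-1}$ decay, and the use of time derivatives and elliptic regularity at the boundary. The weighted Sobolev inequality goes back to Klainerman [8], and its $L^4$ version appears in [16]. All of these steps are proved below.

## 2. Notation and quoted results

The equation is invariant under $u\mapsto u(\lambda t,\lambda x)$, so we may assume $\mathcal K\subset\{r<1\}$, where $r=|x|$. Put $M_R=M\cap\{r\le R\}$. Let $D=\sqrt{-\Delta}$, where $\Delta$ is the Dirichlet Laplacian on $L^2(M)$, and let $S(t)=\sin(tD)/D$.

We quote two results, both of which are also quoted in [6].

**(D) Local energy decay** (Morawetz–Ralston–Strauss [12], Melrose [9]). *There are $C,\kappa>0$ such that, for $t\ge0$ and $h\in L^2(M)$ supported in $M_4$,*

$$
\|S(t)h\|_{L^2(M_4)}+\|\cos(tD)h\|_{L^2(M_4)}\le Ce^{-\kappa t}\|h\|.
$$

The usual statement has $\nabla S(t)h$ in the first term. The form above follows by Poincaré's inequality and the Dirichlet condition. For $\mathcal K=\emptyset$, (D) follows from Huygens' principle. We use the nontrapping hypothesis only through (D).

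**(L) Local existence** ([7, §9]). *For smooth, compactly supported, compatible data, (1) has a smooth solution on $[0,\tau]\times M$ for some $\tau>0$.*

We need no bound on $\tau$ or on this solution. We also use the energy inequality, Sobolev embedding, local elliptic regularity, and Hardy's inequality $\|v/r\|\le2\|\nabla v\|$ for $v\in H^1_0$.

Uniqueness and finite speed of propagation hold for smooth solutions of (1). Indeed, the difference $w$ of two solutions vanishes on $\partial\mathcal K$ and satisfies $|\Box w|\le C|w'|$ on any compact backward light cone. If its data vanish on the base, the energy inequality on the cone and Gronwall's lemma give $w=0$ there.

Let $Z^\alpha$ denote a product of $|\alpha|$ of the fields $\partial_t,\partial_i,\Omega$. Set

$$
|h|_N=\sum_{|\alpha|\le N}|Z^\alpha h|,\qquad
\|h\|_N=\big\||h|_N\big\|,\qquad
[h]_N=\big\|(1+r)^{-1/2}|h|_N\big\|.
$$

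Thus these subscripts count vector fields. The fields commute with $\Box$, and each $[Z,\partial]$ is a constant linear combination of translations. Hence $|u'|_N$ is comparable to $\sum_{|\alpha|\le N}|(Z^\alpha u)'|$.

A function is *admissible* if it is smooth on $[0,T]\times M$, vanishes on $\partial\mathcal K$, and vanishes for large $r$. We write $L^pL^2(M_R)$ for $L^p([0,T];L^2(M_R))$, and $\iint$ for integration over $[0,T]\times M$. Implicit constants never depend on $T$ or on the size of the support. Linear estimates are applied to systems componentwise.

## 3. Linear estimates

**Lemma 1 (near the obstacle).** *If $v$ is admissible and $p\in\{2,\infty\}$, then*

$$
\big\||v|+|v'|\big\|_{L^pL^2(M_3)}\lesssim B:=\|v(0)\|+\|v'(0)\|+\int_0^T\|\Box v\|\,dt .
$$

*Proof.* The energy inequality and Hardy's inequality give

$$
\|v'(t)\|+\|v(t)/r\|\lesssim B, \tag{3}
$$

which settles $p=\infty$. For $s,t\ge0$, the spectral theorem gives

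$$
\begin{aligned}
2\cos(tD)\cos(sD)&=\cos((t-s)D)+\cos((t+s)D),\\
2\sin(tD)\sin(sD)&=\cos((t-s)D)-\cos((t+s)D),\\
2S(t)S(s)&=\int_{|t-s|}^{t+s}S(\tau)\,d\tau .
\end{aligned} \tag{4}
$$

Let $U(t)$ be any one of the self-adjoint families $\cos(tD)$, $\sin(tD)$, $S(t)$. Let $P$ be multiplication by the indicator of $M_4$. By (4) and (D), the operator $PU(t)U(s)P$ has norm $\lesssim e^{-\kappa|t-s|}$. So for $G\in C_c([0,\infty);L^2(M))$, expanding the square and using Young's inequality gives

$$
\Big\|\int_0^\infty U(t)PG(t)\,dt\Big\|^2
\lesssim\int_0^\infty\!\!\int_0^\infty e^{-\kappa|t-s|}\|G(t)\|\|G(s)\|\,ds\,dt
\lesssim\int_0^\infty\|G\|^2dt .
$$

By duality, $\int_0^\infty\|PU(t)h\|^2dt\lesssim\|h\|^2$ for every $h\in L^2(M)$, with no condition on its support.

The homogeneous wave with data $(v_0,v_1)$ is $\cos(tD)v_0+S(t)v_1$. Its time derivative is $-\sin(tD)Dv_0+\cos(tD)v_1$, and $\|Dv_0\|=\|\nabla v_0\|$. Duhamel's formula and Minkowski's inequality therefore give

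$$
\big\||v|+|v_t|\big\|_{L^2L^2(M_4)}\lesssim B. \tag{5}
$$

For the gradient, take $0\le\chi\in C_c^\infty(\{r<4\})$ with $\chi=1$ for $r\le3$. Integrate $\frac12\Box(v^2)=v\Box v+v_t^2-|\nabla v|^2$ against $\chi$. Since $v^2$ and its gradient vanish on $\partial\mathcal K$,

$$
\iint\chi|\nabla v|^2=\iint\Big(\chi v_t^2+\tfrac12v^2\Delta\chi+\chi v\Box v\Big)-\int_M\chi vv_t\,dx\,\Big|_{t=0}^{t=T}.
$$

By (3) and (5), the right side is $O(B^2)$. ∎

**Lemma 2 (away from the obstacle).** *If $v$ is admissible and vanishes for $r\le1$, then*

$$
\sup_{t\le T}\|v'(t)\|^2+\frac1{\log(2+T)}\iint\frac{|v'|^2}{r}
\lesssim E:=\|v'(0)\|^2+\iint|\Box v|\Big(|v'|+\frac{|v|}r\Big).
$$

*Proof.* The energy identity gives $\|v'(t)\|^2\le2E$. Since $T/(2+T)<1$, the region $r\ge2+T$ contributes at most $2E$ to $\iint|v'|^2/r$.

In polar coordinates $x=r\omega$, put $\psi=rv$ and $d\mu=dr\,d\omega$. Then

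$$
\psi_{tt}-\psi_{rr}-r^{-2}\Delta_\omega\psi=r\Box v,
$$

and

$$
e:=\psi_t^2+\psi_r^2+r^{-2}|\nabla_\omega\psi|^2=r^2|v'|^2+\partial_r(rv^2).
$$

Integrating by parts in $r$ gives

$$
\int e\,d\mu=\|v'\|^2,\qquad \int\frac er\,d\mu=\int\frac{|v'|^2}r\,dx+\int\frac{v^2}{r}\,d\mu. \tag{6}
$$

It thus suffices to show that $\int_0^T\!\int r^{-1}e\,d\mu\,dt\lesssim E\log(2+T)$. By the first identity in (6), the region $r\ge2+T$ again contributes at most $2E$.

For $r\ge1$ let $\phi(r)=1+\log\min(r,2+T)$. Multiply the equation for $\psi$ by $2\phi\psi_r$ and integrate by parts:

$$
\int\Big(\phi'(\psi_t^2+\psi_r^2)+\Big(\frac{2\phi}r-\phi'\Big)\frac{|\nabla_\omega\psi|^2}{r^2}\Big)d\mu
=2\int\phi\Big(v_r+\frac vr\Big)\Box v\,dx-2\frac d{dt}\int\phi\,\psi_t\psi_r\,d\mu .
$$

The integrand on the left is nonnegative. It is at least $e/r$ for $1<r<2+T$, because there $\phi'=1/r$ and $\phi\ge1$. Since $\phi\lesssim\log(2+T)$ and $2|\psi_t\psi_r|\le e$, the integral of the right side over $[0,T]$ is $\lesssim E\log(2+T)$. ∎

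**Proposition 3.** *Let $u$ be admissible, let $N\ge1$, and set*

$$
A_N(T)=\|u(0)\|+\|u'(0)\|_N+\int_0^T\|\Box u\|_N\,dt .
$$

*Then*

$$
\sup_{t\le T}\|u'(t)\|_N^2+\frac1{\log(2+T)}\int_0^T[u']_N^2\,dt\le C_NA_N(T)^2. \tag{7}
$$

*Proof.* Write $A=A_N(T)$ and $F=\Box u$, and let $p\in\{2,\infty\}$. We have

$$
\|F(t)\|_{N-1}\le\|F(0)\|_{N-1}+\int_0^T\|\partial_tF\|_{N-1}\,dt\lesssim A.
$$

So $\|F\|_{N-1}$ is $O(A)$ in both $L^1(0,T)$ and $L^\infty(0,T)$, hence also in $L^2(0,T)$.

*The region $r\le2$.* We claim that, for each fixed $R\in(1,3)$,

$$
\|\partial_t^j\partial_x^\gamma u\|_{L^pL^2(M_R)}\lesssim A\qquad\text{whenever } j+|\gamma|\le N+1.
$$

For $|\gamma|\le1$ this is Lemma 1, applied to the admissible functions $u,\partial_tu,\dots,\partial_t^Nu$. For $|\gamma|=k\ge2$, apply the Dirichlet elliptic estimate

$$
\|w\|_{H^k(M_R)}\lesssim\|\Delta w\|_{H^{k-2}(M_{R'})}+\|w\|_{H^1(M_{R'})},\qquad R<R'<3,
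$$

to $w=\partial_t^ju$. Here $\Delta w=\partial_t^{j+2}u-\partial_t^jF$ and $j+k-2\le N-1$, so the claim follows by induction on $k$. In particular,

$$
\big\||u|_{N+1}\big\|_{L^pL^2(M_2)}\lesssim A, \tag{8}
$$

which bounds the contribution of $r\le2$ to (7).

*The region $r\ge2$.* Take a smooth $\beta(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Apply Lemma 2 to $v=\beta Z^\alpha u$, where $|\alpha|\le N$. We have $\|v'(0)\|\lesssim A$ and

$$
|\Box v|\lesssim|F|_N+\mathbf 1_{M_2}|u|_{N+1}.
$$

On $M_2$ we also have $|v'|+|v|/r\lesssim|u|_{N+1}$. By Hardy's inequality and (8),

$$
E\lesssim A^2+A\sup_{t\le T}\|v'(t)\| .
$$

Absorb the supremum into the left side of Lemma 2 and sum over $\alpha$. Since $v=Z^\alpha u$ for $r\ge2$, this proves (7). ∎

## 4. The nonlinear term

**Lemma 4.** *For $N\ge2$ and $N'=\max(2,N-1)$,*

$$
\|Q(u')\|_N\le C_N[u']_N[u']_{N'} .
$$

*Proof.* Let $\Sigma_j=M\cap\{j-1\le r\le j\}$ for $j\ge1$. For $j\ge2$, regard $\Sigma_j$ as a copy of $[0,1]\times S^2$. Its tangent spaces are spanned by $\partial_r=\omega\cdot\nabla$ and the rotations, and $dx$ is comparable to $j^2dr\,d\omega$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on this fixed manifold give

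$$
\|h\|_{L^\infty(\Sigma_j)}\lesssim j^{-1}\big\||h|_2\big\|_{L^2(\Sigma_j)},\qquad
\|h\|_{L^4(\Sigma_j)}\lesssim j^{-1/2}\big\||h|_1\big\|_{L^2(\Sigma_j)},
$$

with all norms taken with respect to $dx$. For $j=1$ these are the usual embeddings on $M_1$.

By Leibniz' rule, $|Q(u')|_N$ is bounded by a constant times a sum of products $|Z^\alpha u'||Z^\gamma u'|$ with $|\alpha|+|\gamma|\le N$ and $|\gamma|\le|\alpha|$. If $|\gamma|=0$, estimate the two factors in $L^2$ and $L^\infty$. Otherwise $|\alpha|+1\le N$ and $|\gamma|+1\le N'$, and we estimate both in $L^4$. Thus

$$
\big\||Q(u')|_N\big\|_{L^2(\Sigma_j)}\lesssim j^{-1}\big\||u'|_N\big\|_{L^2(\Sigma_j)}\big\||u'|_{N'}\big\|_{L^2(\Sigma_j)} .
$$

Since $1+r$ is comparable to $j$ on $\Sigma_j$, the lemma follows by summing over $j$ and applying the Cauchy–Schwarz inequality. ∎

## 5. Proof of the theorem

Uniqueness was shown in Section 2. For existence, let $\varepsilon\le1$ and suppose first that the data have compact support. By (L) there is a maximal smooth solution $u$ on an interval $[0,T_*)$. By finite speed of propagation, it is admissible for each $T<T_*$.

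**The initial norm.** Let $d=\sum_{|a|+|b|\le2}|\partial_x^a\Omega^b(g,\nabla f)|$. By (2) and Sobolev embedding, $\|d\|\lesssim\varepsilon$ and $|u'(0)|\lesssim1$. Replacing $u_{tt}$ by $\Delta u+Q(u')$ gives, at $t=0$,

$$
|u'|_k\lesssim d+|u'|\,|u'|_{k-1}\qquad(k=1,2).
$$

Hence $|u'|_2\lesssim d$ at $t=0$, and $A_2(0)\le C_0\varepsilon$.

**The a priori bound.** Lemma 4 with $N=2$ gives $\|\Box u\|_2\lesssim[u']_2^2$. Integrating in time and using (7), we get

$$
A_2(T)\le C_0\varepsilon+C_1\log(2+T)\,A_2(T)^2\qquad(T<T_*). \tag{9}
$$

The constants depend only on $\mathcal K$ and $Q$. Put $c=1/(8C_0C_1)$, let $\varepsilon\le c/2$, and suppose for contradiction that $T_*\le e^{c/\varepsilon}$. For $T<T_*$ we have

$$
\log(2+T)\le\log3+c/\varepsilon<2c/\varepsilon,
$$

so (9) rules out the value $A_2(T)=2C_0\varepsilon$. By continuity, $A_2<2C_0\varepsilon$ on $[0,T_*)$.

**Continuation.** For $N\ge3$, Lemma 4, the inequality $[h]_N\le\|h\|_N$, and (7) give

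$$
A_N(T)\le A_N(0)+C_N\int_0^TA_{N-1}(t)A_N(t)\,dt .
$$

Each $A_N(0)$ is finite. By Gronwall's lemma and induction, every $A_N$ is bounded on $[0,T_*)$. By (7) and Sobolev embedding, so is every derivative of $u'$. Thus $u$ extends smoothly to $t=T_*$.

The Cauchy data at $T_*$ have compact support. They are compatible, because every $\partial_t^ku(T_*)$ vanishes on $\partial\mathcal K$. So (L) continues $u$ past $T_*$. The two pieces join smoothly, since the equation determines all time derivatives from the Cauchy data. This contradicts maximality, and therefore $T_*>e^{c/\varepsilon}$.

**General data.** Choose a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, the data $\zeta(r/R)(f,g)$ agree with $(f,g)$ near $\partial\mathcal K$, so they are compatible. The cutoff commutes with $\Omega$ and its derivatives are bounded uniformly in $R$. These data therefore satisfy (2) with $C\varepsilon$ in place of $\varepsilon$, where $C$ is independent of $R$.

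After decreasing $c$ and $\varepsilon_0$, we obtain smooth solutions $u_R$ on the common interval $[0,e^{c/\varepsilon}]$. By finite speed of propagation, $u_{R'}=u_R$ on $\{r+t\le R\}$ whenever $R'\ge R$. On each compact set the $u_R$ are thus eventually independent of $R$, and their limit is a smooth solution of (1) on $[0,e^{c/\varepsilon}]\times M$. ∎

## References

1. S. Alinhac, *On the Morawetz–Keel–Smith–Sogge inequality for the wave equation on a curved background*, Publ. Res. Inst. Math. Sci. 42 (2006), 705–720.
2. N. Burq, *Global Strichartz estimates for nontrapping geometries: about an article by H. Smith and C. Sogge*, Comm. Partial Differential Equations 28 (2003), 1675–1683.
3. K. Hidano and K. Yokoyama, *A remark on the almost global existence theorems of Keel, Smith and Sogge*, Funkcial. Ekvac. 48 (2005), 1–34.
4. F. John and S. Klainerman, *Almost global existence to nonlinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 37 (1984), 443–455.
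5. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.
6. M. Keel, H. F. Smith and C. D. Sogge, *Almost global existence for some semilinear wave equations*, J. Anal. Math. 87 (2002), 265–279; arXiv:math/0108016.
7. M. Keel, H. F. Smith and C. D. Sogge, *Global existence for a quasilinear wave equation outside of star-shaped domains*, J. Funct. Anal. 189 (2002), 155–226; arXiv:math/0009237.
8. S. Klainerman, *The null condition and global existence to nonlinear wave equations*, Lectures in Appl. Math. 23 (1986), 293–326.
9. R. B. Melrose, *Singularities and energy decay in acoustical scattering*, Duke Math. J. 46 (1979), 43–59.
10. J. Metcalfe and C. D. Sogge, *Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods*, SIAM J. Math. Anal. 38 (2006), 188–209.
11. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London Ser. A 306 (1968), 291–296.
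12. C. S. Morawetz, J. V. Ralston and W. A. Strauss, *Decay of solutions of the wave equation outside nontrapping obstacles*, Comm. Pure Appl. Math. 30 (1977), 447–508.
13. K. Shao, *Criteria of the existence of global solutions to semilinear wave equations with first-order derivatives on exterior domains*, arXiv:2412.05544.
14. H. F. Smith and C. D. Sogge, *Global Strichartz estimates for nontrapping perturbations of the Laplacian*, Comm. Partial Differential Equations 25 (2000), 2171–2183.
15. J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, with an appendix by I. Rodnianski, Int. Math. Res. Not. 2005, 187–231.
16. C. Wang, *The Glassey conjecture for nontrapping obstacles*, J. Differential Equations 259 (2015), 510–530; arXiv:1312.7433.
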